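# A short, self-contained proof for the multistage Hamilton cycle game

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barkey, Clemens, Hamann, Mikalački and Sgueglia proved that, for subpolynomial $b$, the $(1:b)$ multistage Hamilton cycle game on $K_n$ lasts $(1+o(1))\log_{b+1}n$ stages. We give a short proof that quotes only Hall's marriage theorem. It also gives a better lower bound, which is sharp up to an additive constant when $b\ge2$. The same method yields short proofs of their results on non-$k$-colourability, fixed subgraphs and pancyclicity.

## 1. Introduction

The $(1:b)$ multistage Maker–Breaker game starts with a finite board $X_0$ and a family $\mathcal W$ of winning sets. In stage $i$ the players alternately claim free elements of $X_{i-1}$ until none is left. Maker starts and claims one element per turn, and Breaker claims up to $b$. Maker's elements form the next board $X_i$. The *duration* $\tau(\mathcal W,b)$ is the largest $t$ for which Maker can ensure that $X_t$ contains a winning set. Since the boards are nested, we may let play continue after the last winning set has disappeared.

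Take $X_0=E(K_n)$. Let $\mathcal{HAM}_n$ be the family of Hamilton cycles and $\mathcal C_n$ the family of spanning trees. Barkey, Clemens, Hamann, Mikalački and Sgueglia [1, Theorem 1.1 and Corollary 1.2] introduced the game and proved that both durations are $(1+o(1))\log_{b+1}n$ when $b$ is *subpolynomial*, that is, $b=n^{o(1)}$. We prove the following. Throughout, $C=10^6$.

**Theorem 1.** *For all sufficiently large $n$ and every integer $b\ge1$,*
$$\Big\lfloor \log_{b+1}\frac{n}{2C\ln n}\Big\rfloor\le\tau(\mathcal{HAM}_n,b)\le\tau(\mathcal C_n,b)<\log_{b+1}n .$$

If $b$ is subpolynomial, then $\log_{b+1}n\to\infty$, and the outer bounds differ by at most $1+\log_{b+1}(2C\ln n)=o(\log_{b+1}n)$. So Theorem 1 contains the result of [1] in full.

### The previous proof

The only previous proof I know is that of [1]. It has three parts.

1. A chain of three lemmas gives a potential criterion, converts it into a discrepancy bound, and iterates that bound while controlling the accumulated error.
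2. The resulting criterion is checked for $\Theta(\ln n/\ln\ln n)$ families of sets, one for each scale.
3. Hamiltonicity is deduced from a theorem of Hefetz, Krivelevich and Szabó [11], whose proof is a substantial rotation argument.

The Hamiltonicity criterion has since been strengthened [9], with a harder proof.

### What is new

* **One potential serves for all stages** (Lemma 2). The weight of a Maker element in one stage becomes the weight of a free element in the next. This replaces the three lemmas, and no discrepancy estimate or division into scales is needed.
* **No Hamiltonicity criterion is quoted** (Proposition 4). A greedy argument finds an expander with $O(n)$ edges in Maker's graph. Such graphs are so few that Maker can keep an edge closing a longest path for every one of them.
* **The bound improves.** For fixed $b$, the lower bound in [1] falls short of $\log_{b+1}n$ by about $10\log_{b+1}\ln n$. Question 8.2 of [1] asks whether the coefficient can be made asymptotic to $1$. Theorem 1 shows that it can, up to rounding down to an integer.

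Sections 2 and 3 contain the whole proof of Theorem 1. Section 4 treats the other asymptotic theorems of [1], and Section 5 proves sharpness for $b\ge2$.

Several ingredients are classical. The potential method is due to Erdős and Selfridge [10] and Beck [2, 3], and our estimate for a single round is essentially that of [2] and [1, Lemma 2.2]. Rotations are due to Pósa [14]. A union bound over sparse expanders is standard for random graphs, as in [6]. Indexing large sets by small subgraphs follows the idea of Kleitman and Winston [13].

## 2. One potential for all stages

**Lemma 2.** *Let $\mathcal F$ be a family of subsets of $X_0$, and let $p>0$ satisfy*
$$\sum_{F\in\mathcal F}e^{-p|F|}<1 .$$
*If $t\ge 0$ is an integer with $(b+1)^t\le 1/(2p)$, then Maker can ensure that $X_t$ meets every member of $\mathcal F$.*

*Proof.* For $0\le i\le t$ put
$$r_i=2(b+1)^{t-i}-1,\qquad W_i=\sum_{F\in\mathcal F}(1-1/r_i)^{|F\cap X_i|},$$
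where $0^0=1$. Since $r_0\le1/p$, we have $W_0<1$. Since $r_t=1$, the sum $W_t$ counts the members of $\mathcal F$ that miss $X_t$. It therefore suffices for Maker to ensure $W_i\le W_{i-1}$ in stage $i$.

Write $r=r_i$ and $R=r_{i-1}$, so that $R-b=(b+1)r$. Put $x=1-1/r$, $y=1-1/R$ and $\mu=b/(R-b)$. Then
$$(1-\mu)y\ge1-\frac{b+1}{R-b}=x,\qquad y^b\ge1-\frac bR=\frac1{1+\mu}. \tag{1}$$

Give an element of $X_{i-1}$ weight $y$ while it is free, $x$ once it is Maker's, and $1$ once it is Breaker's. Let $w(F)$ be the product of the weights in $F\cap X_{i-1}$, and set
$$W=\sum_Fw(F),\qquad d(v)=\sum_{F\ni v}w(F).$$
Then $W=W_{i-1}$ at the start of the stage and $W=W_i$ at its end.

Maker always claims a free element $v$ with $d(v)$ largest. Call this value $D$. By (1), her move lowers $W$ by at least $\mu D$, and it increases no value of $d$. Breaker then claims a set $B$ of at most $b$ free elements. By (1) and Bernoulli's inequality, this multiplies each $w(F)$ by
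$$y^{-|F\cap B|}\le(1+\mu)^{|F\cap B|/b}\le1+\frac\mu b|F\cap B| .$$
So he raises $W$ by at most $\frac\mu b\sum_{u\in B}d(u)\le\mu D$. Hence no round increases $W$. ∎

## 3. Hamilton cycles

Graphs have vertex set $V=\{1,\dots,n\}$ and are identified with their edge sets. Let $N_\Gamma(A)$ be the set of vertices with a neighbour in $A$ in the graph $\Gamma$. *This set may intersect $A$.* For disjoint $A,B\subseteq V$, let $E(A,B)$ be the set of all $|A||B|$ pairs with one end in each. Let $\operatorname{End}(\Gamma)$ be the set of pairs that occur as the two ends of a longest path of $\Gamma$.

We include the usual proof of Pósa's lemma for completeness.

**Lemma 3** (Pósa [14])**.** *Let $m\ge1$. If $|N_\Gamma(A)|\ge3|A|$ whenever $|A|\le m$, then $|\operatorname{End}(\Gamma)|\ge m^2/2$.*

*Proof.* Let $P$ be a longest path, starting at $v$. If $v\dots yy'\dots x$ is a longest path and $xy\in\Gamma$, then reversing the segment $y'\dots x$ gives a longest path from $v$ to $y'$. Call this a rotation. Let $S$ be the set of last vertices of the paths obtained from $P$ by zero or more rotations. Let $T$ consist of $S$ and the neighbours of $S$ along $P$. Then $|T|<3|S|$, since $S$ contains an end of $P$.

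We claim that $N_\Gamma(S)\subseteq T$. Let $x\in S$ be the last vertex of a rotated path $Q$, and suppose that $x$ has a neighbour $y\notin T$. By maximality, $y$ lies on $Q$. Every edge deleted by a rotation has an end in $S$, so no edge of $P$ at $y$ was deleted. Thus $y$ has the same neighbours along $Q$ as along $P$. But one more rotation shows that the successor of $y$ on $Q$ is in $S$. So $y\in T$, a contradiction.

It follows that $|S|>m$. Hence every end $v$ of a longest path lies in more than $m$ pairs of $\operatorname{End}(\Gamma)$. In particular there are more than $m$ such ends, and the bound follows. ∎

**Proposition 4.** *For large $n$ there is a family $\mathcal F_n$ of subsets of $E(K_n)$ such that every graph meeting all its members is Hamiltonian, and*
$$\sum_{F\in\mathcal F_n}e^{-p|F|}\le n^{-2}\qquad\text{for } p=\frac{C\ln n}{n}.$$

*Proof.* Put $m=\lfloor n/14\rfloor$, so that $m^2\ge n^2/200$. Call a graph *sparse* if it has at most $300n$ edges. There are at most $n^{600n}$ sparse graphs.

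A *hole* of $\Gamma$ is a pair $(A,B)$ of disjoint $m$-sets with no edge of $\Gamma$ between them. Let $\operatorname{Pop}(\Gamma)$ be the set of *popular* vertex pairs: those that lie in $E(A,B)$ for at least a $1/200$ fraction of the holes $(A,B)$. If $\Gamma$ has $h>0$ holes, double counting gives
$$hm^2\le h\,|\operatorname{Pop}(\Gamma)|+\frac h{200}\cdot\frac{n^2}2,\qquad\text{so}\qquad|\operatorname{Pop}(\Gamma)|\ge \frac{n^2}{400}.$$

Let $\mathcal F_n$ consist of the following sets:

* **(a)** $E(A,B)$, for all disjoint $A,B$ with $1\le|A|\le|B|$ and $|V\setminus B|\le7|A|$;
* **(b)** $\operatorname{Pop}(\Gamma)$, for every sparse $\Gamma$ that has a hole;
* **(c)** $\operatorname{End}(\Gamma)$, for every sparse $\Gamma$ with $|\operatorname{End}(\Gamma)|\ge n^2/400$.

In (a), there are at most $n^a\cdot n^{7a}$ choices with $|A|=a$, and each has $|B|\ge n/8$. Therefore
$$\sum_{F\in\mathcal F_n}e^{-p|F|}\le\sum_{a\ge1}n^{8a-Ca/8}+2n^{600n-Cn/400}\le n^{-2}.$$

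Now let $G$ meet every member of $\mathcal F_n$. Then $G$ is connected, since otherwise a smallest component and its complement would violate (a). Also
$$|N_G(A)|\ge6|A|\qquad\text{whenever }|A|\le m. \tag{2}$$
Indeed, otherwise $B=V\setminus(A\cup N_G(A))$ satisfies $|V\setminus B|\le7|A|\le n/2$, and $A,B$ violate (a).

*Step 1: a sparse subgraph without holes.* Start with the empty graph. While the current graph has a hole, use (b) to add a popular pair that is an edge of $G$. After $j$ additions at most $3^ne^{-j/200}$ holes remain. So within $250n$ additions we reach a graph $\Gamma_0\subseteq G$ without holes. For every $m$-set $A$, fewer than $m$ vertices lie outside $A\cup N_{\Gamma_0}(A)$. Hence
$$|N_{\Gamma_0}(A)|>n-2m\ge12m. \tag{3}$$

*Step 2: a sparse expander.* Let $Z$ be a largest set, possibly empty, with $|Z|\le2m$ and $|N_{\Gamma_0}(Z)|\le6|Z|$. By (3), $|Z|<m$. If $A$ is disjoint from $Z$ and $1\le|A|\le m$, the maximality of $Z$ gives
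$$|N_{\Gamma_0}(A)|\ge|N_{\Gamma_0}(A\cup Z)|-|N_{\Gamma_0}(Z)|>6|A| .$$
By (2) and Hall's theorem, applied to six copies of each vertex of $Z$, we can choose six $G$-neighbours for each vertex of $Z$ so that all $6|Z|$ choices are distinct. Add the corresponding edges to $\Gamma_0$ to obtain $\Gamma_1$.

Every set has at least half of its vertices inside $Z$ or at least half outside $Z$. So $|N_{\Gamma_1}(A)|\ge3|A|$ whenever $|A|\le m$.

*Step 3: closing a cycle.* Let $\Gamma$ be the union of $\Gamma_1$ and a longest path of $G$. Then $\Gamma$ is sparse, and Lemma 3 gives $|\operatorname{End}(\Gamma)|\ge n^2/400$. By (c), an edge of $G$ closes some longest path of $\Gamma$ into a cycle. This path is also a longest path of $G$. If the cycle missed a vertex, the connectivity of $G$ would give a longer path. So it is a Hamilton cycle. ∎

**Proof of Theorem 1.** Lemma 2 and Proposition 4 give the first inequality. The second holds because a Hamilton cycle contains a spanning tree. For the third, Breaker claims as many edges as he can in each turn, so that $|X_t|\le\lceil\binom n2/(b+1)^t\rceil$. If $(b+1)^t\ge n$, this is less than $n-1$. ∎

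## 4. The other games

Let $\mathcal{COL}_{n,k}$, $\mathcal H_{H,n}$ and $\mathcal{PAN}_n$ consist, respectively, of the non-$k$-colourable graphs, the copies of $H$, and the graphs with cycles of all lengths $3,\dots,n$. Here $H$ is a fixed graph with at least two edges. Put
$$\rho=m_2(H)=\max\Big\{\frac{e(K)-1}{v(K)-2}:K\subseteq H,\ v(K)\ge3\Big\}\ge\frac12 .$$

**Theorem 5** ([1, Theorems 1.3–1.5])**.** *If $b$ and $k\ge2$ are subpolynomial, then*

1. $\tau(\mathcal{COL}_{n,k},b)=(1+o(1))\log_{b+1}n$;
2. $\tau(\mathcal H_{H,n},b)=(1/\rho+o(1))\log_{b+1}n$;
3. $\tau(\mathcal{PAN}_n,b)=(1/2+o(1))\log_{b+1}n$.

The proofs in [1] quote a theorem on cycle games, the hypergraph container theorem, and a pancyclicity theorem of Keevash and Sudakov. We quote only the following standard consequence of Janson's inequality [12, Theorem 3.9]. There is $c=c(H)>0$ such that, for large $n$ and all $0<q<1$,
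$$\Pr\big(G(n,q)\text{ is }H\text{-free}\big)\le\exp\Big(-c\min_{K\subseteq H,\ e(K)\ge1}n^{v(K)}q^{e(K)}\Big). \tag{4}$$

For each lower bound we apply Lemma 2 with $p=n^{-\alpha+o(1)}$. This gives $(\alpha-o(1))\log_{b+1}n$ stages.

### 4.1. Non-$k$-colourability

*Maker.* For each of the $k^n$ colourings of $V$, take the set of monochromatic pairs. By convexity it has at least $n(n/k-1)/2\ge n^2/(4k)$ elements. A graph meeting all these sets is not $k$-colourable, and Lemma 2 applies with $p=5k\ln k/n$.

*Breaker.* Partition $E(K_n)$ into the stars $\{uv:u<v\}$, one for each vertex $v$. Breaker always claims as many edges as he can in the star where Maker has just played. In one stage, a star with $s$ edges shrinks to at most $\lceil s/(b+1)\rceil$ edges. After $\lceil\log_{b+1}n\rceil$ stages, each vertex has at most one smaller neighbour, so the board is 2-colourable. ∎

### 4.2. The $H$-game

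*Maker.* We use a weighted form of Step 1, similar in spirit to the hard-core approach to containers of Campos and Samotij [7]. Let $a_j(\Gamma)$ be the probability that $\Gamma$, together with $j$ independent uniformly random pairs, is $H$-free.

Put $q=n^{-1/\rho}\ln n$ and $M=\lceil2n^2q\rceil$. The minimum in (4) is $n^2q$, which tends to infinity. A Poisson number of random pairs, with mean $n^2q$, forms $G(n,q')$ for some $q'\ge1-e^{-2q}\ge q$. That number is at most $M$ with probability at least $1/2$. Hence, with $\lambda=e^{c/7}$ and $n$ large,
$$a_M(\emptyset)\le2e^{-cn^2q}\le\lambda^{-3M}.$$
Splitting the random pairs into blocks of $M$ gives $a_j(\emptyset)\le a_M(\emptyset)^{\lfloor j/M\rfloor}\le\lambda^{3M-3j}$. So
$$\Psi(\Gamma):=\sum_{j\ge0}\lambda^{2j}a_j(\Gamma)\le\Psi(\emptyset)<\lambda^{4M}.$$

If $\Gamma$ is $H$-free, conditioning on the first random pair $f$ gives
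$$\Psi(\Gamma)=1+\lambda^2\,\mathbb E_f\Psi(\Gamma+f). \tag{5}$$
By Markov's inequality, the set $F(\Gamma)=\{f:\Psi(\Gamma+f)\le\Psi(\Gamma)/\lambda\}$ has at least $(1-1/\lambda)\binom n2$ elements.

Take the sets $F(\Gamma)$ for all $H$-free $\Gamma$ with at most $4M$ edges. There are at most $n^{8M}$ of them, so Lemma 2 applies with $p=O(n^{-1/\rho}\ln^2n)$.

Suppose that an $H$-free graph $G$ met them all. Starting from the empty graph, we could add an edge of $G$ a total of $4M$ times, dividing $\Psi$ by at least $\lambda$ each time. This gives an $H$-free graph with $\Psi<1$, contradicting (5).

*Breaker.* As in [1], he first destroys large clusters of copies. We use Beck's bound (see [4, Lemma 5]): given a family $\mathcal U$ of subsets of the board, Breaker can ensure that at most $\sum_{U\in\mathcal U}(b+1)^{1-|U|}$ of them lie in the next board.

To prove this bound, define $W$ and $d$ for $\mathcal U$ as in Lemma 2, with weights $1$, $1/(b+1)$ and $0$ for Maker's, free and Breaker's elements. Breaker claims free elements of largest $d$, one at a time. Maker's first move multiplies $W$ by at most $b+1$. Each later move $v$ of hers adds $b\,d(v)$, and each of Breaker's preceding $b$ claims removed at least $d(v)$. At the end, $W$ counts the surviving sets.

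Fix a positive integer $L$, put $h=v(H)$, and let $K\subseteq H$ attain the maximum defining $\rho$. Note that $e(K)\ge2$. Let $\mathcal U$ consist of all sets of at least $\rho L+1$ edges that span at most $L+h$ vertices. For large $n$ we have $|\mathcal U|<n^{L+h+1}$. In each stage Breaker divides the number of surviving members by at least $(b+1)^{\rho L}$. So none survives
$$\Big\lceil\frac{L+h+1}{\rho L}\log_{b+1}n\Big\rceil$$
stages.

Let $D$ be the number of copies of $K$ in $K_{L+1}$. We claim that every edge $f$ of the board now lies in at most $D$ copies of $K$. Otherwise, start with the one-edge graph $U=f$. While $v(U)\le L+1$, add a copy of $K$ that contains $f$ and a new vertex. Its intersection $I$ with $U$ contains $f$, so $e(I)-1\le\rho(v(I)-2)$. It therefore adds $v(K)-v(I)$ vertices and
$$e(K)-e(I)\ge\rho\,(v(K)-v(I))$$
edges. The final $U$ belongs to $\mathcal U$, a contradiction.

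By greedy colouring, the remaining copies of $K$ split into at most $e(K)D+1$ classes, each consisting of edge-disjoint copies. Breaker destroys one class per stage, by answering Maker's first edge in a copy with another edge of that copy. This takes $O_{H,L}(1)$ further stages. Since $\log_{b+1}n\to\infty$ and $L$ is arbitrary, the upper bound follows. ∎

### 4.3. Pancyclicity

The upper bound is the case $H=K_3$ of Section 4.2.

For the lower bound, put $s=\lceil\sqrt n\rceil$ and $p=C\ln n/\sqrt n$, and fix a vertex $v$. Take

* the members of $\mathcal F_\ell$ on the vertex set $\{1,\dots,\ell\}$, for each $s\le\ell\le n$;
* the sets $E(A,B)$ with $|A|=|B|=s$;
* the sets $E(\{v\},B)$ with $|B|=n-3s$.

Lemma 2 applies, because its sum is at most
$$\sum_{\ell\ge s}\ell^{-2}+n^{2s}e^{-ps^2}+n^{3s}e^{-p(n-3s)}=o(1).$$
A graph meeting all these sets has cycles of all lengths from $s$ to $n$, and $v$ has at least $3s$ neighbours in it.

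As in [5], run depth-first search on the graph induced by these neighbours. Each step lowers the number of unvisited vertices by one or raises the number of finished vertices by one. So at some moment the two numbers are equal. No edge joins a finished vertex to an unvisited one, so both numbers are less than $s$. The stack is then a path on more than $s$ neighbours of $v$. Together with $v$, it gives cycles of all lengths from $3$ to $s$. ∎

## 5. Sharpness

**Proposition 6.** *If $b\ge2$ is subpolynomial and $n$ is large, then $\tau(\mathcal C_n,b)<\log_{b+1}(20n/\ln n)$. Hence both $\tau(\mathcal{HAM}_n,b)$ and $\tau(\mathcal C_n,b)$ equal $\log_{b+1}(n/\ln n)+O(1)$.*

*Proof.* Let $t$ be least with $(b+1)^t\ge20n/\ln n$, and put $s=\frac12(b-1)\ln n$. For $t-1$ stages Breaker claims as many edges as he can. The average degree of the board is then at most $(b+1)(\ln n)/20+2/n\le s/2$. At least half of the vertices have degree at most $s$, and among them is an independent set of size $k\ge n/(2s+2)\ge\sqrt n$.

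In stage $t$, Breaker plays the box game of Chvátal and Erdős [8] on the $k$ edge-disjoint stars at these vertices. After each move of Maker he discards one remaining star, choosing the one she played in if there is one. He then claims $b$ edges, each in a remaining star where he has fewest. His counts in the remaining stars thus differ by at most one.

Suppose that he never owns a whole star. Let $u_j$ be his average count after his turn when $j$ stars remain, with $u_k=0$. Then
$$(j-1)u_{j-1}\ge ju_j-(u_j+1)+b,\qquad\text{so}\qquad u_{j-1}\ge u_j+\frac{b-1}{j-1}.$$
Thus $u_1\ge(b-1)\ln k\ge s$, a contradiction. So $X_t$ has an isolated vertex. ∎

The condition $b\ge2$ is needed, since $\tau(\mathcal C_n,1)=\lfloor\log_2n\rfloor-1$ by [1, Theorem 1.6]. We do not determine the second-order term of $\tau(\mathcal{HAM}_n,1)$.
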